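# Tails, moments and possible spectra of strong anomalous diffusion in arbitrary continuous-time random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to numerical constants, the whole distribution of the maximal displacement of a continuous-time random walk, and its moments of every order $q>0$. The bounds hold at all times and distances, with no assumption on the law of the motion events. For symmetric Lévy walks they hold for the position itself. From them we obtain the exponents in $\langle|x(t)|^q\rangle\sim t^{q\nu(q)}$ for all real $q>0$, and we characterize the finite functions $q\nu(q)$ that a Lévy walk can have. For the multifractal walk of Andersen, Castiglione, Mazzino and Vulpiani, the predicted parabolic spectrum holds only in a bounded range of orders. Higher moments are infinite, and the scaling of the core depends on the intermittency parameter. A Markov version of the walk has the parabolic spectrum at all large orders.

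PACS numbers: 05.40.Fb, 05.60.-k, 02.50.-r

## I. Introduction

The spreading of a diffusing particle is described by the spectrum
$$\gamma(q)=q\nu(q)=\lim_{t\to\infty}\frac{\ln\langle|x(t)|^q\rangle}{\ln t}.\tag{1}$$
Diffusion is called *strongly* anomalous when $\gamma$ is not linear [1]. This happens in chaotic flows, intermittent maps and billiards, and the usual stochastic model for it is the continuous-time random walk (CTRW), in particular the Lévy walk [2]. In most examples $\gamma$ consists of two straight lines.

Andersen, Castiglione, Mazzino and Vulpiani [3] proposed a walk with a curved spectrum. Its flights have duration $\tau$ and velocity $v=\pm\tau^h$, with densities
$$P(\tau)=(g-1)\tau^{-g}\quad(\tau>1),\qquad P(h\mid\tau)\propto\tau^{-S(h)}\quad(h>0),\tag{2}$$
where $g>1$ and $S(h)=h^2/2\sigma^2$. They cut off the durations at $T$ and matched the regimes $t\ll T$ and $t\gg T$. For large enough even $q$ this heuristic gives
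$$\gamma(q)=q+y(q)+\min(0,2-g),\qquad y(q)=\sigma^2q^2/2.\tag{3}$$

Later work has treated specific laws in detail. Rebenshtok et al. [4] found all moments, with their amplitudes, when $v$ is independent of $\tau$. Albers and Radons [5] showed that the second moment can diverge when the speed is a power of $\tau$. Vezzani, Barkai and Burioni [6] obtained tails and exponents for such walks, including a threshold for divergence, from a heuristic single-big-jump principle. Bilinear spectra have been related to the matching of core and tail [7,8], and a different mechanism produces exponential tails [9]. On the rigorous side there are large deviation principles at speed $t$ [10], and precise tails for nonnegative increments in a stable domain of attraction [11]. Each of these results concerns a special class of laws or a single asymptotic regime.

Estimates valid for *every* law are known for sums of a fixed number of independent terms. Hahn and Klass [12] and Hitczenko and Montgomery-Smith [13] gave lower bounds matching upper bounds of Fuk–Nagaev type [14], and Latała [15] determined the moments up to absolute constants. In a CTRW the number of terms is random and coupled to the terms, and the last term is incomplete. Klass [16] compared the moments of randomly stopped sums with those of decoupled sums, but with constants that depend on the order.

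In this paper we prove estimates with numerical constants for every CTRW. The tail is comparable to the sum of a big-jump term and an exponential term, both computed from a single motion event (Theorem 1). The same quantities determine all moments (Theorem 2). We then derive the spectrum (Theorem 3), find all finite spectra of Lévy walks (Theorem 4), and give the exact spectrum of model (2), which corrects Eq. (3). The separation of large and small terms follows Refs. [12–14], and the restart argument is that of Hoffmann-Jørgensen [17]. The step specific to the CTRW is an exponential change of measure applied jointly to displacement and truncated duration.

Section II introduces the models and contains the general results and their application to the spectrum of model (2). Section III concerns the shape of the distribution and the simulations of Ref. [3]. Conclusions are drawn in Section IV.

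## II. CTRW models

### A. The general model

The particle starts at $x(0)=0$ and performs independent, identically distributed motion events. An event has a duration $0<\tau<\infty$ and a displacement path $\xi(s)$, $0\le s\le\tau$, which is right-continuous with left limits and has $\xi(0)=0$. The joint law of $(\tau,\xi)$ is arbitrary. We write $x^*(t)=\sup_{s\le t}|x(s)|$. The symbol $\langle W;E\rangle$ denotes the average of $W$ restricted to the event $E$, and $\asymp$ denotes equality up to constant factors.

We call the walk *symmetric* if $\xi=\pm f$, where $f$ is nondecreasing and not almost surely zero, and the sign is fair and independent of $(\tau,f)$. Given all the pairs $(\tau,f)$, the position is a sum with independent signs, and $x^*$ is the largest modulus of its partial sums. Lévy's maximal inequality then gives
$$\Pr(|x(t)|>r)\le\Pr(x^*(t)>r)\le2\Pr(|x(t)|>r).\tag{4}$$

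A *Lévy walk* is a symmetric walk with $f(s)=|v|s$, for any joint law of $(\tau,|v|)$. In this case
$$\Pr(x^*(2t)>20r)\le4\Pr(x^*(t)>r).\tag{5}$$
To see this, divide the flights into groups, closing a group as soon as its duration reaches $t/2$. Let $U$ be the largest distance from the origin during the first group, observed up to time $2t$. If the group ends by time $t$, then $U\le x^*(t)$. Otherwise its last flight covers $[t/2,t]$, so that $|v|t\le4x^*(t)$ and $U\le5x^*(t)$. Four groups cover $[0,2t]$. Hence $x^*(2t)$ is at most a sum of four copies of $U$, and (5) follows.

We return to the general walk, fix $t>0$, and define for one event
$$\theta=\min(\tau,t),\qquad J=\xi(\theta),\qquad D=\sup_{s\le\theta}|\xi(s)|,\qquad n=\frac{t}{\langle\theta\rangle}.\tag{6}$$
We write $J_t$ and $n(t)$ when the time matters. The function $n(t)\ge1$ is nondecreasing, and $\Pr(\tau>t)\le1/n(t)$.

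Let $\Theta_k=\theta_1+\dots+\theta_k$, and let $N$ be the first index with $\Theta_N\ge t$. We call the events $1,\dots,N$ the *block*. Only its last event can be shortened by the truncation, and $t\le\Theta_N<2t$. Thus $Z=x^*(\Theta_N)$ satisfies
$$x^*(t)\le Z\le x^*(2t),\qquad D_k\le2Z\quad(k\le N).\tag{7}$$

Two properties of the block will be used. The first is Wald's identity: for any nonnegative function $W$ of one event,
$$\Big\langle\sum_{k\le N}W_k\Big\rangle=\langle N\rangle\langle W\rangle,\qquad n\le\langle N\rangle\le2n.\tag{8}$$
The bounds on $\langle N\rangle$, due to Erickson [18], follow by taking $W=\theta$.

The second is the *restart* property. Suppose a stopping index $\rho$ satisfies $\rho\le N$. Then the events $\rho+1,\dots,N$ are an initial part of the block built from the events after $\rho$. That new block is independent of the first $\rho$ events and has the law of the original one.

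### B. Finding the tails and the moments

Fix a length $\ell>0$ and call an event *big* if $D>\ell$. Put $\hat J=0$ for big events and $\hat J=J$ otherwise, and let
$$\Lambda_\pm(p)=\Big\langle\exp\Big(\pm\frac{p\hat J}{2\ell}-\frac{p\theta}{t}\Big)\Big\rangle.\tag{9}$$
These functions are finite and convex, and equal 1 at $p=0$. Define
$$B=n\Pr(D>\ell),\qquad Q=\sup\{p\ge0:\Lambda_+(p)\le1,\ \Lambda_-(p)\le1\},\qquad H=\min(1,B+e^{-Q}).\tag{10}$$
The value $Q=\infty$ is allowed. By convexity, $\Lambda_\pm(p)\le1$ for all finite $p\in[0,Q]$. Finally, let $\hat X_k=\hat J_1+\dots+\hat J_k$ and $Y=\max_{k\le N}|\hat X_k|$.

*Big events.* Let $K$ be the number of big events in the block, and $u=\Pr(K\ge1)$. By (8), $B\le\langle K\rangle\le2B$. Restarting after the first big event gives $\langle K\rangle\le u(1+\langle K\rangle)$. Therefore
$$\tfrac12\min(1,B)\le\frac{B}{1+B}\le u\le2B.\tag{11}$$

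*Small events, upper bound.* For finite $p\in[0,Q]$, the sequences $\exp(\pm p\hat X_k/2\ell-p\Theta_k/t)$ are positive supermartingales starting at 1. Since $\Theta_k<2t$ within the block, the maximal inequality for such sequences gives
$$\Pr\big(Y>2\ell(2+z)\big)\le2e^{-zQ}\qquad(z>0).\tag{12}$$

*Small events, lower bound.* Let $w=\Pr(Y>\ell)$. At the first index where $|\hat X_k|>\ell$ we have $|\hat X_k|\le2\ell$. Restarting there gives $\Pr(Y>2\ell+r)\le w\Pr(Y>r)$ for $r\ge0$. Hence $\Pr(Y>(2j-1)\ell)\le w^j$ for $j\ge1$.

Suppose $Q<\infty$, take $p>\max(Q,1)$, and assume that $w\le e^{-p}/3$. Then
$$\langle e^{pY/2\ell}\rangle\le e^{p/2}\sum_{j\ge0}(we^p)^j\le\tfrac32e^{p/2}<e^p.$$
On the other hand, $\Lambda=\Lambda_\pm(p)>1$ for one of the signs. Reweight every event by $\exp(\pm p\hat J/2\ell-p\theta/t)/\Lambda$. Under the resulting probability $\Pr'$ the events are still independent and identically distributed, with $\theta>0$. So $N$ is still finite, and
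$$\Big\langle\exp\Big(\pm\frac{p\hat X_N}{2\ell}-\frac{p\Theta_N}{t}\Big)\Big\rangle=\sum_k\Lambda^k\,{\Pr}'(N=k)\ge1.$$
As $\Theta_N\ge t$, this implies $\langle e^{pY/2\ell}\rangle\ge e^p$, a contradiction. Letting $p$ decrease to $\max(Q,1)$ and using $3e<9$, we find
$$w\ge e^{-Q}/9.\tag{13}$$
This is trivially true also for $Q=\infty$.

*The tail.* If the block has no big event, then $Z\le Y+\ell$. By (11) and (12),
$$\Pr\big(x^*(t)>(5+2z)\ell\big)\le2B+2e^{-zQ}.\tag{14}$$
Conversely, if $Z\le\ell/2$, then (7) excludes big events, and so $Y\le Z<\ell$. Thus
$$\Pr(Z>\ell/2)\ge\max(u,w)\ge\frac{2u+9w}{11}\ge\frac H{11}.$$
Taking $z=1$ in (14), and using (4), (5) and (7), we obtain the first result.

**Theorem 1.** *For every CTRW and all $t,\ell>0$,*
$$\Pr(x^*(t)>7\ell)\le2H(t,\ell),\qquad\Pr(x^*(2t)>\ell/2)\ge H(t,\ell)/11.\tag{15}$$
*For every Lévy walk, $\Pr(|x(t)|>7\ell)\le2H$ and $\Pr(|x(t)|>\ell/40)\ge H/88$.*

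*The moments.* Fix $q>0$ and put $p=\max(q,1)$. Call $\ell$ *admissible* if
$$n\big\langle(D/\ell)^q;D>\ell\big\rangle\le\tfrac12e^{-p}\qquad\text{and}\qquad Q(t,\ell)\ge p.\tag{16}$$
Let $a_q(t)$ be the infimum of the admissible lengths, with $\inf\emptyset=\infty$.

Suppose that $\ell$ is admissible. Let $R$ be the sum of $D_k/\ell$ over the big events of the block, and let $L=(Y/2\ell-2)_+$. Then
$$Z\le Y+\ell+\ell R\le8\ell\max(1,L,R).$$
By (12), $\langle L^q\rangle\le2\Gamma(q+1)/p^q\le2$.

To bound $R$, put $W=(D/\ell)^q$ for big events and $W=0$ otherwise. By (8) and (16), $\langle\sum_{k\le N}W_k\rangle\le e^{-p}$. Restarting and using induction on $j$,
$$\Big\langle\sum_{k_1<\dots<k_j\le N}W_{k_1}\cdots W_{k_j}\Big\rangle\le e^{-pj}.$$
A sum of $j$ numbers, each at least 1, is at most $j$ times their product. Hence
$$\langle R^q\rangle\le\sum_{j\ge1}j^qe^{-pj}\le\sum_{j\ge1}je^{-j}<1,$$
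and $\langle Z^q\rangle\le4(8\ell)^q$.

Suppose now that $\ell$ is not admissible. If $Q<p$ or $B\ge1$, then (13) or (11) gives $\Pr(2Z>\ell)\ge e^{-p}/9$. In the remaining case $B<1$ and the first condition in (16) fails. Applying (11) at the length $\max(r,\ell)$,
$$\langle(2Z)^q\rangle\ge\frac n2\int_0^\infty qr^{q-1}\Pr\big(D>\max(r,\ell)\big)\,dr=\frac n2\langle D^q;D>\ell\rangle\ge\frac{\ell^qe^{-p}}4.$$
In all cases $\langle Z^q\rangle\ge(\ell/2)^qe^{-q-1}/9\ge(\ell/6)^q/25$. Every $\ell<a_q$ is inadmissible, so we have proved the following.

**Theorem 2.** *For every CTRW and all $t,q>0$,*
$$\langle x^*(t)^q\rangle\le4(8a_q)^q,\qquad\langle x^*(2t)^q\rangle\ge(a_q/6)^q/25.\tag{17}$$
*For every Lévy walk, $(a_q/120)^q/200\le\langle|x(t)|^q\rangle\le4(8a_q)^q$.*

For symmetric walks at fixed $q$, the two conditions (16) reduce to one equation. Here $D=|J|$. Let $G_q(z)=z^2$ for $|z|\le1$ and $G_q(z)=|z|^q$ otherwise, and put
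$$\Phi_q(\ell)=n\langle G_q(J/\ell)\rangle,\qquad A_q(t)=\inf\{\ell>0:\Phi_q(\ell)\le1\}.\tag{18}$$
The condition $Q\ge p$ reads
$$n\big\langle e^{-p\theta/t}\,[\cosh(p\hat J/2\ell)-1]\big\rangle\le n\big\langle1-e^{-p\theta/t}\big\rangle.$$
The right side lies between $1-e^{-p}$ and $p$. The left side is comparable to $n\langle\hat J^2\rangle/\ell^2$, with constants depending only on $p$. So $\ell$ is admissible when $\Phi_q(\ell)$ is below one positive constant, and inadmissible when it is above another. Since $\Phi_q(\lambda\ell)\le\lambda^{-\min(q,2)}\Phi_q(\ell)$ for $\lambda\ge1$, we get $a_q\asymp A_q$. Therefore
$$c_qA_q(t/2)^q\le\langle|x(t)|^q\rangle\le C_qA_q(t)^q,\tag{19}$$
where the constants depend only on $q$. For Lévy walks $t/2$ can be replaced by $t$.

### C. The scaling exponents

From now on the walk is symmetric, and $n(t)=t^{\beta+o(1)}$ with $0<\beta\le1$. A finite mean duration gives $\beta=1$. By (19), $\gamma(q)$ is the growth exponent of $A_q^q$.

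Let $M_q(t)=\langle|J_t|^q\rangle$, which is nondecreasing in $t$. We have $G_q(z)=\max(z^2,|z|^q)$ for $q\ge2$, and $G_q(z)\le|z|^{q'}$ for $q\le q'\le2$. Hence
$$A_q^q\asymp(nM_2)^{q/2}+nM_q\quad(q\ge2),\qquad A_q\le(nM_{q'})^{1/q'}\quad(q\le q'\le2).\tag{20}$$
Also $G_q(z)\ge|z|^q-1$ and $G_q(z)\ge\min(1,z^2)$. Since $|J_t|$ is nondecreasing in $t$ and eventually nontrivial, for large $t$
$$A_q^q\ge M_q/2,\qquad A_q\ge c\sqrt n,\tag{21}$$
with $c>0$ depending on the walk.

The next estimate uses the fact that only long events can make $M_q$ grow. Let $s=t^{1-\epsilon}$, and suppose that $M_q(s)\le M_q(t)/2<\infty$. As $J_t=J_s$ when $\tau\le s$,
$$\langle|J_t|^q;\tau>s\rangle\ge M_q(t)/2,\qquad\Pr(\tau>s)\le1/n(s).$$
Choose $\ell^q=n(s)M_q(t)/4$. The part $|J_t|\le\ell$ contributes at most $M_q(t)/4$ to this average. So $\Phi_q(\ell)\ge n(t)/n(s)\ge1$, and $A_q\ge\ell$. Hölder's inequality applied to the same average gives a second bound. For $q'>q$, the two bounds are
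$$A_q(t)^q\ge\tfrac14n(s)M_q(t),\qquad\big[\tfrac12n(s)M_q(t)\big]^{1/q}\le\big[n(s)M_{q'}(t)\big]^{1/q'}.\tag{22}$$

Assume that $\mu(q)=\lim\ln M_q(t)/\ln t\in[0,\infty]$ exists for every $q>0$. It is convex, and $\mu(q)/q$ is nondecreasing. Define
$$\alpha=\sup\big(\{0\}\cup\{q:\mu(q)=0\}\big),\qquad\kappa=\min(\alpha,2),\qquad\nu_0=\beta/\kappa.$$
Assume also that $\mu$ is finite at some order larger than $\kappa$.

Whenever $0<\mu(q)<\infty$, the bounds (22) apply for large $t$. Letting $\epsilon\to0$,
$$A_q^q\ge t^{\beta+\mu(q)-o(1)},\qquad\frac{\beta+\mu(q)}q\le\frac{\beta+\mu(q')}{q'}\quad(q'>q).\tag{23}$$
The second inequality excludes $\alpha=0$, since its left side would diverge as $q\to0$. Thus $\kappa>0$, and $\mu(\kappa)=0$ by continuity. If $\alpha<2$, the same inequality gives $\beta+\mu(q)\ge\nu_0q$ for $q>\alpha$.

*Orders above $\kappa$.* If $\mu(q)=\infty$, then $\gamma(q)=\infty$ by (21). Suppose that $\mu(q)$ is finite. For $\alpha<q\le2$, Eqs. (20) and (23) give $\gamma(q)=\beta+\mu(q)$. For $q>2$, Eq. (20) gives
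$$\gamma(q)=\max\{q[\beta+\mu(2)]/2,\ \beta+\mu(q)\}.$$
If $\kappa=2$, the first entry equals $\nu_0q$. If $\kappa<2$, then (23) shows that the second entry dominates both the first entry and $\nu_0q$.

*Orders up to $\kappa$.* Taking $q'=\kappa$ in (20) gives $A_q\le t^{\nu_0+o(1)}$. If $\kappa=2$, the matching lower bound is (21).

Let then $\kappa=\alpha<2$, and let $b$ be the right derivative of $\mu$ at $\alpha$. Since $\mu(q)\ge\nu_0(q-\alpha)$ for $q>\alpha$, we have $\alpha b\ge\beta$. Fix $\delta\in(0,b)$ and consider the event $E=\{|J_s|\ge s^{b-\delta}\}$ as $s\to\infty$. Take $\alpha<q_1<q_2<2$ with $\mu(q_2)$ finite. By convexity $\mu(q_1)\ge b(q_1-\alpha)$, so
$$\langle|J_s|^{q_1};E^c\rangle\le s^{(q_1-\alpha)(b-\delta)}M_\alpha(s)=o\big(M_{q_1}(s)\big).$$
Hölder's inequality now gives $M_{q_1}/2\le M_{q_2}^{q_1/q_2}\Pr(E)^{1-q_1/q_2}$ for large $s$, that is,
$$\liminf_{s\to\infty}\frac{\ln\Pr(E)}{\ln s}\ge\frac{q_2\mu(q_1)-q_1\mu(q_2)}{q_2-q_1}.$$
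The right side tends to $-\alpha b$ when first $q_1\downarrow\alpha$ and then $q_2\downarrow\alpha$. Hence $\Pr(E)\ge s^{-\alpha b-\delta}$ for large $s$.

Choose $s=t^{\beta/(\alpha b+2\delta)}\le t$. Since $|J_t|\ge|J_s|$, we obtain $\Phi_q(s^{b-\delta})\ge n(t)\Pr(E)\to\infty$. So $A_q(t)\ge s^{b-\delta}$ for large $t$, and letting $\delta\to0$ gives the exponent $\beta/\alpha=\nu_0$. This completes the derivation.

**Theorem 3.** *Consider a symmetric walk for which $\beta>0$ and $\mu$ exist, with $\mu$ finite at some order larger than $\kappa$. Then the limit (1) exists for all $q>0$, and*
$$\gamma(q)=\begin{cases}\nu_0q,&q\le\kappa,\\ \max\{\nu_0q,\ \beta+\mu(q)\},&q>\kappa.\end{cases}\tag{24}$$

We next determine which spectra can occur.

*Necessary conditions.* Consider a Lévy walk with exponent $\beta$, whose spectrum exists and is finite for all $q>0$. We do not assume that $\mu$ exists, and we denote the upper and lower limits by $\overline\mu$ and $\underline\mu$. By (21), $M_q$ is finite. Also $M_q(t)\le t^qM_q(1)$ for $t\ge1$. Thus $\overline\mu(q)\le q$, and $\overline\mu$ is convex and continuous.

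Let $q\le2$. If $\overline\mu(q)>0$, then (22) applies along any sequence of times realizing the upper limit, and gives $\gamma(q)\ge\beta+\overline\mu(q)$. On the other hand, (20) gives $\gamma(q)\le\beta+\underline\mu(q)$. So $\mu(q)$ exists, as it also does when $\overline\mu(q)=0$.

The argument for orders up to $\kappa$ used $\mu$ only on $(0,2]$. It therefore shows that $\gamma(q)=\nu_0q$ for $q\le\kappa=\beta/\nu_0$, with $\nu_0\ge\beta/2$.

For $q>2$ we have $q[\beta+\mu(2)]/2\le q+\beta$. This is obvious if $\mu(2)=0$, and follows from (22) otherwise. By (20), $\gamma(q)\le q+\beta$. Since $\gamma$ is convex by Hölder's inequality, its slope never exceeds 1.

*Sufficiency.* Let $\gamma$ be any function with these properties. Write it as a supremum of countably many supporting lines,
$$\gamma(q)=\sup_{k\ge0}(b_kq-c_k),\qquad\nu_0\le b_k\le1,\quad c_k\ge0,\quad(b_0,c_0)=(\nu_0,0).$$
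Let a flight be of type $k$ with probability $2^{-k-1}$. For that type, take
$$\Pr(\tau>s)=s^{-\beta-c_k}(1+\ln s)^{-2}\quad(s\ge1),\qquad|v|=\tau^{b_k-1}\le1.$$
Type 0 has the heaviest tail. Hence $n(t)=t^{\beta+o(1)}$, and $\langle\tau\rangle$ is finite if $\beta=1$.

For type $k$ and $t\ge1$ we have $|J_t|\le\theta^{b_k}$, and
$$\langle\theta^{qb_k}\rangle\le1+q\int_1^ts^{qb_k-\beta-c_k-1}\,ds\le(1+q\ln t)\,t^{(\gamma(q)-\beta)_+}$$
uniformly in $k$. Conversely, the flights of type $k$ with $t<\tau\le2t$ have probability $t^{-\beta-c_k+o(1)}$ and satisfy $|J_t|\ge t^{b_k}/2$. So $\mu(q)=(\gamma(q)-\beta)_+$ and $\alpha=\beta/\nu_0\le2$. Theorem 3 then returns the prescribed $\gamma$.

**Theorem 4.** *Let $0<\beta\le1$. A finite function $\gamma$ on $(0,\infty)$ is the spectrum of a Lévy walk with $n(t)=t^{\beta+o(1)}$ if and only if:*

1. *$\gamma$ is convex, with slope at most 1;*
2. *for some $\nu_0\ge\beta/2$, one has $\gamma(q)=\nu_0q$ for $0<q\le\beta/\nu_0$.*

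*The walk can be chosen with $|v|\le1$, and with finite mean duration if $\beta=1$.*

With a finite mean flight time, therefore, a spectrum must be straight until it reaches the value 1. After that, any convex continuation with slope at most 1 occurs.

### D. The multifractal model

Consider model (2) with independent fair signs. Here $\beta=\min(1,g-1)$. Completing the square in $h$ gives
$$\tau^{y(q)}\le\langle|v|^q\mid\tau\rangle\le2\tau^{y(q)},$$
and so
$$M_q(t)\asymp\int_1^\infty\tau^{y(q)-g}\min(\tau,t)^q\,d\tau.\tag{25}$$
The integral diverges if $y(q)\ge g-1$. Otherwise $\mu(q)=(q+y(q)+1-g)_+$. The two relevant orders solve $\alpha+y(\alpha)=g-1$ and $y(q_\infty)=g-1$:
$$\alpha=\frac{\sqrt{1+2\sigma^2(g-1)}-1}{\sigma^2},\qquad q_\infty=\frac{\sqrt{2(g-1)}}\sigma>\alpha.\tag{26}$$
With $\kappa=\min(\alpha,2)$, Theorem 3 yields
$$q\nu(q)=\begin{cases}\beta q/\kappa,&0<q\le\kappa,\\ \max\{\beta q/\kappa,\ q+y(q)+\min(0,2-g)\},&\kappa<q<q_\infty,\\ \infty,&q\ge q_\infty.\end{cases}\tag{27}$$
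In the last range the moment is infinite at every $t>0$, because $x^*(t)\ge|J_1|$.

The same calculation applies to any other $S(h)$ for which $\langle|v|^q\mid\tau\rangle=\tau^{y(q)+o(1)}$, with $y$ finite and this average bounded on bounded intervals of $\tau$. It gives (27), except possibly at the single order $q_\infty$.

The second line of (27) proves Eq. (3) wherever the parabola dominates, and extends it to real orders. The third line shows that Eq. (3) fails for all large $q$. The mechanism is the one found for deterministic speeds in Refs. [5,6]: a flight much longer than $t$ is also very fast, and it is already under way at time $t$.

The matching argument of Ref. [3] misses these flights because it sets $T=t$. Indeed, the constants in (19) do not depend on the law, so we may apply it to durations cut off at $t$. The integral (25) then stops at $t$, and (20) gives exactly the exponents of Ref. [3] for every $q\ge2$. The two procedures, removing the cutoff first and setting $T=t$, disagree for $q\ge q_\infty$.

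### E. A Markov version of the model

By Theorem 4, no Lévy walk with independent flights has the spectrum (3) at all large orders. Ref. [3] also suggested, for relative dispersion in turbulence, that a flight should tend to be followed by a longer one. A simple rule of this kind does produce the full parabola.

A *cascade* starts with a flight of duration 1 and speed 1. After each flight, with probability $2^{1-g}$, the duration doubles and the speed is multiplied by an independent factor $\omega$. Otherwise a new cascade starts. We take $\ln\omega$ to be a centered Gaussian of variance $\sigma^2\ln2$, so that $\langle\omega^q\rangle=2^{y(q)}$. Every flight has an independent fair sign.

Let $d_i(t)$ be the distance covered in flight $i$ by time $t$. Khintchine's inequality, applied to the signs, gives
$$\langle|x(t)|^q\rangle\asymp\Big\langle\Big(\sum_id_i(t)^2\Big)^{q/2}\Big\rangle.$$
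The same estimate holds for the symmetric walk whose events are whole cascades, with $f(s)^2$ equal to the sum of the squared distances covered in the cascade by time $s$. The two walks therefore have the same spectrum.

For a cascade $\Pr(\tau>s)\asymp s^{1-g}$, so $\beta=\min(1,g-1)$. Its flight number $k\ge0$ occurs with probability $2^{-k(g-1)}$. The $q$th power of the full length of that flight, counted as zero if it is absent, has mean $2^{k(q+y(q)+1-g)}$. Only the flights with $2^k\le t+1$ can start by time $t$, and those with $2^{k+1}\le t+1$ are complete. There are $O(\ln t)$ of them, so
$$\mu(q)=(q+y(q)+1-g)_+\qquad\text{for every }q>0.$$
By Theorem 3, the first two lines of (27) hold for this walk, and the second extends to all $q>\kappa$.

## III. Shape of the distribution and earlier simulations

In model (2), a single rescaling of $x$ cannot collapse the distributions at different times. Theorem 1 gives a collapse in logarithmic variables instead. For $\zeta>0$ define
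$$I(\zeta)=\sup_{\alpha\le q<q_\infty}[q\zeta-\mu(q)]=\begin{cases}\alpha\zeta,&\zeta\le1+\sigma^2\alpha,\\ g-1+(\zeta-1)^2/2\sigma^2,&1+\sigma^2\alpha\le\zeta\le1+\sigma^2q_\infty,\\ q_\infty(\zeta-1),&\zeta\ge1+\sigma^2q_\infty.\end{cases}\tag{28}$$
Markov's inequality gives $\Pr(|J_t|>t^\zeta)\le t^{-I(\zeta)+o(1)}$.

For the reverse bound, consider the flights with $t^\lambda<\tau\le2t^\lambda$ and $h>h_0$. They have probability $t^{-\lambda(g-1+h_0^2/2\sigma^2)+o(1)}$, and they satisfy $|J_t|>t^{\lambda h_0+\min(\lambda,1)}$. The three lines of (28) are attained, respectively, by
$$(h_0,\lambda)=\Big(\sigma^2\alpha,\ \frac{\zeta}{1+\sigma^2\alpha}\Big),\qquad(\zeta-1,\ 1),\qquad\Big(\sigma^2q_\infty,\ \frac{\zeta-1}{\sigma^2q_\infty}\Big).$$
Hence $B(t,t^\zeta)=t^{\beta-I(\zeta)+o(1)}$.

Now let $\zeta>\nu_0$, so that $I(\zeta)\ge\alpha\zeta>\beta$. Theorem 1 with $\ell=40t^\zeta$ bounds $\Pr(|x(t)|>t^\zeta)$ from below by $t^{\beta-I(\zeta)+o(1)}$.

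For the upper bound, take $\ell=t^{\zeta'}$ with $\nu_0<\zeta'<\zeta$, and $q=\min(\kappa,1)$. Then $\ell/A_q\to\infty$, so $\ell$ is eventually admissible and $Q\ge1$. In (14) choose $5+2z=t^{\zeta-\zeta'}$. The second term then decays faster than any power of $t$. Letting $\zeta'\uparrow\zeta$, we conclude that
$$\lim_{t\to\infty}\frac{\ln\Pr(|x(t)|>t^\zeta)}{\ln t}=\beta-I(\zeta)\qquad(\zeta>\nu_0).\tag{29}$$
The tail thus has a power-law part, a lognormal part and a second power-law part, whose index $q_\infty$ is responsible for the divergent moments. Spectra and deviations on this logarithmic scale are related in general by Legendre transforms [19]. When $\alpha>2$, however, the moments alone do not determine (29) near $\zeta=\nu_0$.

The simulations of higher moments in Ref. [3] used $g=2.5$. Evaluating (26) at their parameters gives:

| $\sigma$ | $\alpha$ | $\nu_0$ | $q_\infty$ |
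|---|---|---|---|
| 0 | 1.5 | 0.667 | $\infty$ |
| 0.2 | 1.458 | 0.686 | 8.66 |
| 0.4 | 1.353 | 0.739 | 4.33 |

Those data suggested that $\nu(q)$ tends to $1/(g-1)$ as $q\to0$ for every $\sigma$. Equation (27) shows that the limit depends on $\sigma$, although only weakly at these parameters. It also shows that $\nu(q)$ is exactly constant on $(0,\kappa]$.

Ref. [3] reported good agreement at $q=2$, but no clear convergence at large orders when $\sigma>0$. This is consistent with (27), since the sample mean of $|x(t)|^q$ has infinite variance as soon as $q\ge q_\infty/2$.

## IV. Discussion and conclusions

Two quantities computed from one motion event control the displacement of every CTRW. They are the rate $B$ of big events and the exponent $Q$ of the accumulated small ones. The big-jump principle corresponds to the case where $B$ dominates, while $e^{-Q}$ accounts for the Gaussian and exponential regimes. Because the constants in Theorems 1 and 2 are numerical, the bounds remain valid through the crossovers between these regimes, and when the order or the law varies with time.

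For Lévy walks the consequences are a formula for the spectrum at all real orders and a full description of the finite spectra. Curved spectra are plentiful, as Ref. [3] anticipated, but they must start with a straight segment and cannot have slope above 1. In model (2), the parabola therefore has to end in a divergence. The cascade of Section II E shows that correlations between flights can remove this restriction.

Our estimates concern tail probabilities and moments up to constant factors. They do not give pointwise densities or exact amplitudes, which are available for special laws [4,6,11]. For nonsymmetric walks they describe the running maximum rather than the position. Markov-dependent flights fall under Theorems 1 and 2 when the walk starts from a recurrent state, since an excursion from that state is a motion event. Cascades that grow forever without restarting are not covered.

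## References

[1] P. Castiglione, A. Mazzino, P. Muratore-Ginanneschi and A. Vulpiani, Physica D **134**, 75 (1999).

[2] V. Zaburdaev, S. Denisov and J. Klafter, Rev. Mod. Phys. **87**, 483 (2015).

[3] K. H. Andersen, P. Castiglione, A. Mazzino and A. Vulpiani, *Simple stochastic models showing strong anomalous diffusion*, arXiv:cond-mat/0004070.

[4] A. Rebenshtok, S. Denisov, P. Hänggi and E. Barkai, *Infinite densities for Lévy walks*, arXiv:1408.4479.

[5] T. Albers and G. Radons, Phys. Rev. Lett. **120**, 104501 (2018).

[6] A. Vezzani, E. Barkai and R. Burioni, *Rare events in generalized Lévy walks and the big jump principle*, arXiv:1908.10975.

[7] J. Vollmer, C. Giberti, J. Orchard, H. Reinhard, C. Mejía-Monasterio and L. Rondoni, arXiv:2412.20590.

[8] C. Giberti, A. Vezzani, R. Burioni and L. Rondoni, arXiv:2611.05258.

[9] E. Barkai and S. Burov, Phys. Rev. Lett. **124**, 060603 (2020).

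[10] M. Zamparo, *Large deviation principles for renewal-reward processes*, arXiv:2111.01679.

[11] G. Cristadoro and G. Pozzoli, *Double-transform Tauberian method for precise large deviations*, arXiv:2605.21005.

[12] M. G. Hahn and M. J. Klass, Ann. Probab. **25**, 1451 (1997).

[13] P. Hitczenko and S. Montgomery-Smith, Ann. Probab. **29**, 447 (2001).

[14] D. Kh. Fuk and S. V. Nagaev, Theory Probab. Appl. **16**, 643 (1971).

[15] R. Latała, Ann. Probab. **25**, 1502 (1997).

[16] M. J. Klass, Ann. Probab. **16**, 840 (1988); **18**, 790 (1990).

[17] J. Hoffmann-Jørgensen, Studia Math. **52**, 159 (1974).

[18] K. B. Erickson, Trans. Amer. Math. Soc. **185**, 371 (1973).

[19] D. Grahovac, N. N. Leonenko and M. S. Taqqu, *Intermittency and multiscaling in limit theorems*, arXiv:2104.06006.
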